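\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypothesis}{Hypothesis H}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\,\mathrm{polylog}\,}
\newcommand{\one}{\mathbf{1}}

\title{Properly learning decision trees with queries\\ is exponential in $\min\{n,\sqrt s\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koch, Strassle, and Tan (FOCS 2023) proved that properly PAC learning size-$s$ decision trees over $n$ variables with queries is NP-hard. Their reduction turns a formula of size $m$ into a target with $n,s=\tilde O(m^2)$, and they asked whether the quadratic loss can be avoided.

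We remove the loss in $n$: our reduction has $n=\tilde O(m)$ at constant error and $n=O(m)$ at error $1/n$. We then show that the loss in $s$ is inherent, by giving a strictly proper, distribution-free query learner that runs in time $2^{O(\sqrt s)}\poly(n,1/\eps)$. Thus, if 3SAT needs randomized time $2^{m^{1-o(1)}}$, the complexity of the problem is $2^{\min\{n,\sqrt s\}^{1-o(1)}}$ up to polynomial factors. Finally, we show that improving the base of the classical $2^n$ algorithm would give the same improvement for CNF-SAT with clauses of unbounded width.
\end{abstract}

\section{Introduction}

A decision tree is useful as an explanation only if it is small. The task of finding a small one is captured by \emph{proper learning}: given random examples of a function computed by a size-$s$ tree, output an accurate tree that also has size $s$. We study the version in which the learner may also query the target at points of its choice.

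Koch, Strassle, and Tan~\cite{KST23} showed that this problem is NP-hard. Their main theorem converts a constant-error learner running in time $t(n)$, for $s=O(n)$, into a SAT algorithm running in time $\poly(t(m^2\polylog m))$ on formulas of size $m$. This gives a lower bound of at best about $2^{\sqrt n}$, whereas the best known algorithm takes time about $2^n$. They asked whether the number of variables in the reduction can be made linear or quasilinear.

\paragraph{This work.} We close this gap. The answer to the question is yes if the target may have quadratic size.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\eps_0>0$ with the following property. Suppose that, for all $s\le n^2$, size-$s$ decision trees over $n$ variables can be properly learned with queries to error $\eps_0$ in time $t(n)$. Then 3SAT with $m$ clauses can be solved in randomized time $\poly(m)\cdot t(m\polylog m)$. If the learner achieves error $1/n$, this bound improves to $\poly(m)\cdot t(O(m))$.
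\end{theorem}

Adding dummy variables until $n=s$ recovers the theorem of~\cite{KST23}. It is natural to ask for the same conclusion with $s=O(n)$, which would be a lower bound exponential in $s$. Our second theorem shows that no such lower bound holds.

\begin{theorem}\label{thm:upper}
Size-$s$ decision trees over $n$ variables can be properly learned with queries, to error $\eps$ under any distribution, in time $2^{O(\sqrt s)}\cdot\poly(n,1/\eps)$. The hypothesis has size at most $s$.
\end{theorem}

To compare the two theorems we need an assumption about SAT. Recent preprints refute the Exponential Time Hypothesis~\cite{Ope26,Cla26}, so we do not use it. We use a randomized form of the weaker bound that Brunner et al.~\cite{BDF26} put in its place.

\begin{hypothesis}
For no $\eta>0$ can 3SAT with $m$ clauses be solved in randomized time $2^{O(m^{1-\eta})}$.
\end{hypothesis}

\begin{corollary}\label{cor:tight}
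Proper learning with queries can be done in time $2^{O(\min\{n,\sqrt s\})}\poly(n,s,1/\eps)$. Under Hypothesis H, for every $\eta>0$, neither $2^{O(n^{1-\eta})}\poly(s)$ nor $2^{O(s^{1/2-\eta})}\poly(n)$ is achievable, even at error $\eps_0$.
\end{corollary}

For targets of larger polynomial size we also address the base of the exponential.

\begin{theorem}\label{thm:base}
Let $0<\gamma\le1$. If decision trees can be properly learned with queries in time $2^{\gamma n}\poly(s,1/\eps)$, then satisfiability of CNFs with $N$ variables and $m$ clauses of arbitrary width can be decided in randomized time $2^{\gamma N+o(N)}\poly(m)$.
\end{theorem}

Such a learner exists for $\gamma=1$. We know of no such algorithm for CNF-SAT with $\gamma<1$.

\subsection{Background and Context}

\paragraph{Lower bounds.} Hardness of proper learning from random examples is classical~\cite{PV88,HJLT96}. For query learners, the result of~\cite{KST23} was extended in~\cite{KST24} to hypotheses of size $Cs$ for every constant $C$. That extension concerns the size of the hypothesis, and its reduction also has a polynomial blowup in the number of variables.

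\paragraph{Algorithms.} Dynamic programming over subcubes~\cite{GLR99,MR02} finds the smallest tree consistent with a sample in time $2^n$ times a polynomial. Queries allow one to discard irrelevant variables~\cite{BHL95}, which gives $2^{\min\{n,s\}}$ times a polynomial. To our knowledge this was the best bound for strictly proper, distribution-free learning. Faster algorithms output much larger trees~\cite{EH89} or assume the uniform distribution~\cite{BLQT22}.

\subsection{Other related work}

Finding the smallest tree equivalent to a given one is NP-hard, even approximately~\cite{ZB00,Sie08}. Vardi~\cite{Var26} recently proved cryptographic lower bounds for learning decision trees improperly from random examples. Our algorithm is closest in spirit to subexponential algorithms for ordering problems in tournaments~\cite{ALS09,FP13}. In particular, Fomin and Pilipczuk~\cite{FP13} bound the number of states of a dynamic program by partition numbers, and so, in effect, do we.

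\subsection{Technical remarks about Theorems~\ref{thm:lower} and~\ref{thm:upper}}

\paragraph{The theorem of \cite{KST23} is essentially optimal for $s=O(n)$.} By Theorem~\ref{thm:upper}, a polynomial-time reduction from 3SAT that produces targets of size $O(m^{2-\eta})$ would refute Hypothesis H.

\paragraph{Queries give a quadratic saving in the exponent.} The standard reduction for random examples takes as its target the disjunction of a vertex cover, and has $s=O(m)$. Under Hypothesis H, proper learners without queries therefore need time $2^{s^{1-o(1)}}$ at inverse-polynomial error.

\paragraph{Implications for decision tree minimization.} We also show that one can decide deterministically, in time $2^{O(\sqrt s)}\poly(|H|)$, whether a given tree $H$ has an equivalent tree of size at most $s$.

\section{Technical Overview}

\subsection{The reductions}

The target of~\cite{KST23} is an edge indicator function in which every vertex has linearly many private duplicate variables. We keep their edge indicator and their method of counting nodes in the subtrees that hang off the leftmost branch. We replace the private variables by one block shared by all vertices. Each shared variable forces a tree to pay for a vertex cover, and these payments occur at different nodes (Section~\ref{sec:linear}).

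Theorem~\ref{thm:base} can afford only $o(N)$ extra variables. Its target consists of disjoint subcubes, each labelled by a parity so that cutting it is expensive. A tree can separate the subcubes within budget only if the variables it queries first describe a satisfying assignment (Section~\ref{sec:base}).

\subsection{The algorithm}

\paragraph{Few subfunctions are cheap to reach.} As observed in~\cite{KST23}, a tree pays along each path for all relevant variables of the subfunctions that branch off that path. We turn this lower bound into a pruning rule. For any two variables, either one is relevant to the branch of the other, or the two are interchangeable. Up to interchangeability, only $O(c)$ variables can therefore have branches of cost at most $c$.

To count the paths of total cost $s$, we give each variable a random threshold of order $\sqrt s$, and set the variable once its cost falls to its threshold. This process traces any given path with probability $2^{-O(\sqrt s)}$, again up to interchangeability. So there are only $2^{O(\sqrt s)}$ subfunctions to consider (Section~\ref{sec:count}).

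\paragraph{From minimization to learning.} The count yields a minimization algorithm for an explicitly given function $h$. It also yields a general form of the hardness distillation of~\cite{KST23}: if $h$ has no size-$s$ tree, we can sample points that expose the errors of any size-$s$ tree. The learner maintains a large tree $h$ consistent with its sample. It either minimizes $h$ or uses queries to find a point where $h$ is wrong (Section~\ref{sec:alg}). Using certificates of non-membership in this way is a standard idea in exact learning~\cite{HPRW96}.

\section{Discussion and future work}

Corollary~\ref{cor:tight} is tight only up to a $o(1)$ term in the second exponent. We do not know whether the new SAT algorithms can improve Theorem~\ref{thm:upper} to $2^{o(\sqrt s)}$. Theorem~\ref{thm:base} needs inverse-polynomial error, and we leave open whether the base $2$ can be beaten at constant error. We also do not determine how the complexity falls as the hypothesis is allowed to grow beyond size $s$.

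\section{Preliminaries}

\paragraph{Notation.} We write $\one_A$ for the indicator string of a set $A$, abbreviating $\one_{\{v\}}$ to $\one_v$ and $\one_{\{u,v\}}$ to $\one_{uv}$. Logarithms are base $2$. The size of a minimum vertex cover of $G$ is $\VC(G)$.

\paragraph{Decision trees.} The size $|T|$ of a tree is its number of leaves, which is one more than the convention in~\cite{KST23}. We assume that no path queries a variable twice. The \emph{leftmost branch} is the path of the all-zero input. We write $\DT(h)$ for the least size of a tree computing $h$, and $\Rel(h)$ for the set of variables on which $h$ depends. Note that $1+|\Rel(h)|\le\DT(h)$.

A restriction of $h$ is viewed as a function on the same cube that ignores the fixed variables. Restricting cannot increase $\DT$ or enlarge $\Rel$. Two trees are inequivalent exactly when they have a pair of consistent leaves with different labels. So equivalence and relevance can be tested in polynomial time for functions given as trees.

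\paragraph{Learning.} A proper learner with queries receives $n,s,\eps$, query access to a function $f$ with $\DT(f)\le s$, and examples $(x,f(x))$ with $x$ drawn from an unknown distribution $\mathcal D$. With probability at least $2/3$ it must output a tree of size at most $s$ whose error under $\mathcal D$ is at most $\eps$. Time bounds are assumed to be nondecreasing.

Suppose that we can evaluate $f$ and that $\mathcal D$ is listed explicitly. A learner then distinguishes the case $\DT(f)\le s$ from the case that every size-$s$ tree has error greater than $\eps$. We simply run it with a clock and check the size and error of its output. This test never accepts in the second case.

\paragraph{PCPs and vertex cover.} We use two known reductions.

\begin{fact}[\cite{BS08,Din07}]\label{fact:pcp}
There are a constant $\beta>0$ and a polynomial-time map from $m$-clause 3CNFs $\varphi$ to 3CNFs $\varphi'$ with $m\polylog m$ clauses such that the following holds. If $\varphi$ is satisfiable, so is $\varphi'$. Otherwise every assignment violates at least a $\beta$ fraction of the clauses of $\varphi'$.
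\end{fact}

\begin{fact}[\cite{PY91}]\label{fact:vc}
There are a constant $d$ and a polynomial-time map from $m$-clause 3CNFs $\varphi$ to pairs $(G,k)$, where $G$ has $O(m)$ vertices and degree at most $d$, such that the following holds. If $\varphi$ is satisfiable, then $\VC(G)\le k$. If every assignment violates at least $\Delta$ clauses, then $\VC(G)\ge k+\Delta$.
\end{fact}

\section{A linear reduction from \textsc{VertexCover}}\label{sec:linear}

\subsection{The target function}

\begin{definition}
For a graph $G$ on $[N]$, define $f_G:\zo^N\times\zo^N\to\zo$ as follows. We have $f_G(x,z)=1$ if and only if $x=\one_{uv}$ for an edge $\{u,v\}$, or $x=\one_v$ for a vertex $v$ and $z=0$.
\end{definition}

\begin{lemma}\label{lem:core}
Let $G$ have degree at most $d$, where $d\ge1$. There is a distribution $\mathcal D_G$, which can be listed in polynomial time, such that the following holds.
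\begin{itemize}
\item[$\circ$] Yes case: if $\VC(G)\le k$, then $\DT(f_G)\le\binom N2+kN+(2^d+2)N$.
\item[$\circ$] No case: every tree $T$ with error at most $\eps$ under $\mathcal D_G$ satisfies
\[|T|\ge\tbinom N2+N\cdot\VC(G)-dN-6\eps dN^2.\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of the Yes case]
Let $C$ be a minimum vertex cover, and order the vertices with $C$ first. The leftmost branch queries the $x_v$ with $v\in C$, then all of $z$, then the remaining $x_v$, and ends in a $0$-leaf. This uses $2N$ nodes. The $1$-child of each $z_p$ is a $0$-leaf, which is correct because $C$ is a cover.

The $1$-subtree of $x_v$ first queries the later non-neighbors of $v$, and outputs $0$ on seeing a $1$. Over all $v$ this uses at most $\binom N2$ nodes. If $v\notin C$, then $v$ has no later neighbors, so the input is $(\one_v,0)$ and we output $1$. If $v\in C$, we query its later neighbors with a complete tree of at most $2^d-1$ nodes. Now $x$ is known. The value depends on $z$ only when $x=\one_v$, and there we use $N$ more nodes to test whether $z=0$.

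In total there are at most $2N+\binom N2+(2^d-1)N+kN$ internal nodes.
\end{proof}

\begin{proof}[Proof of the No case]
A \emph{test} is one of the following sets of points.
\begin{itemize}
\item For a non-edge $\{u,v\}$: the points $(0,0)$, $(\one_u,0)$, $(\one_v,0)$, $(\one_{uv},0)$. Their labels are $0,1,1,0$.
\item For an edge $\{u,v\}$ and $p\in[N]$: the points $(0,0)$, $(\one_u,0)$, $(\one_v,0)$, $(\one_u,\one_p)$, $(\one_v,\one_p)$, $(\one_{uv},\one_p)$. Their labels are $0,1,1,0,0,1$.
\end{itemize}
There are at most $dN^2$ tests. The distribution $\mathcal D_G$ picks a uniform test and then a uniform point in it. So $T$ \emph{passes}, that is, is correct on all points of, all but $6\eps dN^2$ tests.

Let $\pi$ be the leftmost branch of $T$. Call two variables \emph{linked} if one is queried on $\pi$ and the other is queried in the $1$-subtree of that node. Each internal node off $\pi$ accounts for one linked pair, so $|T|$ is at least the number of linked pairs. If $T$ passes a test for $\{u,v\}$, its first three points show that $x_u$ and $x_v$ both lie on $\pi$.

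Suppose $T$ passes the test for a non-edge $\{u,v\}$, and $x_u$ comes before $x_v$ on $\pi$. Then $(\one_u,0)$ and $(\one_{uv},0)$ both enter the $1$-subtree of $x_u$ and receive different labels. So $x_u$ and $x_v$ are linked.

Suppose $T$ passes the test for an edge $\{u,v\}$ and an index $p$. Consider the first of $x_u,x_v,z_p$ to occur on $\pi$. If it is $x_u$, the points $(\one_u,0)$ and $(\one_u,\one_p)$ show that $x_u$ and $z_p$ are linked. The case of $x_v$ is symmetric. If it is $z_p$, the points $(\one_v,\one_p)$ and $(\one_{uv},\one_p)$ show that $z_p$ and $x_u$ are linked.

Thus the vertices linked to $z_p$ cover every edge whose test with $p$ is passed. Their number is at least $\VC(G)$ minus the number of failed tests involving $p$. Summing over $p$, and over the at least $\binom N2-dN$ non-edges, gives the bound.
\end{proof}

\subsection{Learning consequence: Proof of Theorem~\ref{thm:lower}}

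Apply Fact~\ref{fact:vc} and take $K=4(2^d+d+2)$ disjoint copies of the graph, multiplying $k$ by $K$. We obtain a graph $G$ with $N=O(m)$ vertices, where we may assume $k\le N$. It has $\VC(G)\le k$ in the satisfiable case and $\VC(G)\ge k+\Delta$ otherwise, with $\Delta=K$. If we first apply Fact~\ref{fact:pcp}, we instead have $N=m\polylog m$ and may take $\Delta\ge K$ with $\Delta=\Omega(N)$.

Set $n=2N$, $s=\binom N2+kN+(2^d+2)N$ and $\eps=\Delta/(24dN)$. Since $N\ge K$, we have $s\le n^2$. In the satisfiable case $\DT(f_G)\le s$. Otherwise Lemma~\ref{lem:core} shows that every tree with error at most $\eps$ has size at least
\[s+\Delta N-(2^d+d+2)N-\Delta N/4\ \ge\ s+\Delta N/2.\]
A learner with error at most $\eps$ therefore decides satisfiability. With Fact~\ref{fact:pcp}, $\eps$ is at least an absolute constant $\eps_0$. Without it, $\eps=K/(12dn)\ge1/n$. \qed

\section{A reduction from CNF-SAT with $N+o(N)$ variables}\label{sec:base}

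Let $\varphi$ be a CNF with $m\ge1$ clauses on the variable set $[N]$, with $N$ large. Split $[N]$ into blocks $B_1,\dots,B_r$ of size at most $\log N$, where $3\le r=O(N/\log N)$. Block indices are read modulo $r$. Fix integers $0\le k_i\le|B_i|$ and put $k=\sum_ik_i$. We look for a satisfying assignment with exactly $k_i$ true variables in each $B_i$. The use of subsets of fixed size within blocks follows~\cite{CDL16}.

\subsection{Separating subcubes}

We use variables $x\in\zo^N$, $y\in\zo^r$, a bit $z$, and a string $u$ of $\lceil\log(m+1)\rceil$ bits read as an integer. Let $n_0$ be their total number. Define the following subcubes, called \emph{regions}. Coordinates that are not mentioned are free.
\begin{itemize}
\item $U$: $x=0$ and $z=0$.
\item $H_e$: $x=\one_e$ and $u=0$. There is one for each $i$ and each $e\subseteq B_i$ of size $|B_i|-k_i+1$.
\item $K_j$: $z=1$, $u=j$ and $y=0$. There is one for each clause $j\in[m]$.
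\item $F_{j,i,e}$: $x=\one_e$, $z=1$, $u=j$, $y_{i+1}=1$, and $y_l=0$ for $l\notin\{i,i+1\}$. There is one for each $j$, each $i$, and each $e\subseteq B_i$ of size $|B_i|-k_i$ such that making $e$ false and $B_i\setminus e$ true satisfies no literal of clause $j$.
\end{itemize}
The regions are pairwise disjoint; for $F$-regions with different $i$ this uses $r\ge3$. Call the $K_j$ \emph{soft} and all other regions \emph{rigid}. The number $q$ of rigid regions is $\poly(N,m)$.

The \emph{base point} of a region has all its free coordinates equal to $0$. Its \emph{test points} are its points with at most one free coordinate equal to $1$. Call a tree \emph{good} if:
\begin{enumerate}
\item no leaf is reached by test points of two different regions;
\item the test points of each rigid region all reach one leaf; and
\item the test points of the soft regions reach at most $m(k+1)$ leaves in total.
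\end{enumerate}

\begin{lemma}\label{lem:separate}\leavevmode
\begin{itemize}
\item[$\circ$] Yes case: suppose $\varphi$ has a satisfying assignment with $k_i$ true variables in each $B_i$. Then there is a tree in which each leaf meets exactly one region, each rigid region meets one leaf, and each soft region meets $k+1$ leaves.
\item[$\circ$] No case: if $\varphi$ is unsatisfiable, there is no good tree.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of the Yes case]
Let $S$ be the set of true variables. Query the $x_v$ with $v\in S$ until a $1$ appears, and if none does, query $z$. The set $S$ intersects every $e$ that indexes a region $H_e$. So the query to $z$ cuts no region, and only $U$ remains when $z=0$.

Each of the other $k+1$ branches avoids $U$, and there we query all of $u$. If $u=0$, only regions $H_e$ can remain, and querying $x$ separates them without cutting any. If $u=j\in[m]$, then $K_j$ and some regions $F_{j,i,e}$ remain.

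In the latter case there is an index $i$ for which no $F_{j,i,e}$ remains. In the branch $x_v=1$, take any block that does not contain $v$. In the branch $z=1$, the only possible survivor for block $i$ has $e=B_i\setminus S$, so take a block in which the assignment satisfies clause $j$.

Now query $y_i,y_{i-1},\dots$ cyclically until a $1$ appears. When $y_l$ is queried, no region $F_{j,l,e}$ remains, so nothing is cut. If $y_l=1$, only regions $F_{j,l-1,e}$ can remain, and querying $x$ separates them. If $y_l=0$, those regions are excluded and we continue. If $y=0$, only $K_j$ remains.

Finally, delete every query one of whose outcomes meets no region.
\end{proof}

\begin{proof}[Proof of the No case]
Suppose a good tree exists, and let $\pi$ be its leftmost branch, which is the path of the base point of $U$. Since $U$ is rigid, $\pi$ queries no bit of $u$ or $y$. It must query $z$, since otherwise the base point of $K_1$ would follow it. Let $S$ be the set of $v$ such that $\pi$ queries $x_v$ before $z$.

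If $e\cap S=\emptyset$ for some region $H_e$, then two test points of $H_e$ part at the query to $z$, which is not allowed. Hence $|S\cap B_i|\ge k_i$ for every $i$.

For each $j$, the test points of $K_j$ with $x=0$, or with $x=\one_v$ for $v\in S$, leave $\pi$ at $|S|+1$ different nodes. By condition 3, $|S\cap B_i|=k_i$ for every $i$, and the test points of each $K_j$ reach exactly $k+1$ leaves.

The assignment whose true set is $S$ violates some clause $j$. So the region $F_{j,i,B_i\setminus S}$ exists for every $i$. Let $\nu$ be the first node at which the base points of these $r$ regions and of $K_j$ do not all go the same way. These points agree on $z$, on $u$, and on $x_v$ for $v\in S$. So $\nu$ queries some $y_i$, or some $x_v$ with $v\notin S$.

In the first case, the two test points of $F_{j,i,B_i\setminus S}$ part at $\nu$. In the second, the test point of $K_j$ with $x=\one_v$ follows the base point of $K_j$ through the query to $z$ and parts from it at $\nu$, reaching a $(k+2)$nd leaf. Both cases are contradictions.
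\end{proof}

\subsection{Learning consequence: Proof of Theorem~\ref{thm:base}}

We charge for cuts using parities, a familiar device in decision tree lower bounds~\cite{ABFKP08}. Their supports form a design in the sense of~\cite{NW94}.

\paragraph{The target.} Let $L=q+m(k+1)$, let $P=2^t$ be the least power of two exceeding $n_0L$, and let $W=P^4$. Introduce $4t$ groups of $16$ new variables. A \emph{transversal} contains one variable from each group. A given transversal shares $2t$ or more variables with at most a $\binom{4t}{2t}16^{-2t}\le2^{-4t}$ fraction of all transversals. So we can greedily give each region a transversal, in time $\poly(P)$, such that any two have a union of size greater than $6t$.

For a soft region $R$, let $I_R$ be its transversal. For a rigid region, let $I_R$ be its transversal together with $t$ further variables, common to all rigid regions. Let $w$ denote the $65t$ new variables. For $\xi=(x,y,z,u)$, define
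\[f(\xi,w)=\begin{cases}\bigoplus_{l\in I_R}w_l&\text{if $\xi$ lies in the region $R$,}\\0&\text{if $\xi$ lies in no region.}\end{cases}\]
Set $s=WPq+Wm(k+1)+W-1$, and note that $s<WP(q+1)\le P^6$. Let $Q$ be the set of pairs $(\xi,w)$ in which $\xi$ is a test point and $w$ is arbitrary.

\paragraph{Yes case.} Take the tree from Lemma~\ref{lem:separate}. At each of its $L$ leaves, check the remaining fixed coordinates of the region, output $0$ on a mismatch, and otherwise compute the parity. This computes $f$ with at most $n_0L+WPq+Wm(k+1)\le s$ leaves.

\paragraph{No case.} Suppose a tree $T$ of size at most $s$ agrees with $f$ on $Q$. Give a leaf weight $2^a$ if its path queries $a$ bits of $w$. For uniform $w$, the expected total weight of the leaves consistent with $w$ is $|T|$. Fix a $w$ for which this total is at most $s$, and restrict $T$ to it.

If a test point of $R$ reaches a leaf, the path to that leaf in $T$ queries all of $I_R$. Otherwise flipping one bit of $w$ would change $f$ but not $T$. So the leaf has weight at least $W$ if $R$ is soft, and at least $WP$ if $R$ is rigid.

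A leaf reached from two regions would have weight greater than $P^6>s$. A second leaf for a rigid region would bring the total to at least $WP(q+1)>s$. The rigid regions leave less than $W(m(k+1)+1)$ of the budget for the soft ones. So the restricted tree is good, and $\varphi$ is satisfiable.

\paragraph{Runtime.} We have $n=N+O(N/\log N+\log m)$, and both $s$ and $|Q|$ are $\poly(N,m)$. Run the learner under the uniform distribution on $Q$ with $\eps=1/(|Q|+1)$. Do this for each of the at most $(1+\log N)^r=2^{o(N)}$ choices of $(k_1,\dots,k_r)$, and accept if any run returns a tree of size at most $s$ that is correct on $Q$. \qed

\section{Few subfunctions are cheap to reach}\label{sec:count}

In this section and the next, $h$ is a Boolean function on an ordered set $V$ of at most $n$ variables, $n\ge2$, and $s\ge1$ is real. We write
\[\Gamma(s)=\sqrt s+s^{1/4}\log^2n,\qquad\text{so that}\qquad\textstyle\sum_{i\ge0}\Gamma(s/2^i)=O(\Gamma(s)).\]

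\subsection{Useful notions: costs and twins}

For $A\subseteq V$, let $h_A$ be $h$ with the variables in $A$ set to $0$. For $v\notin A$, the \emph{branch} $h_A^v$ is $h_A$ with $v$ set to $1$. Its \emph{cost} is
\[c_A(v)=1+|\Rel(h_A^v)|\le\DT(h_A^v).\]
Costs can only decrease as $A$ grows or as $h$ is restricted.

\begin{definition}
A set $A$ is \emph{$s$-reachable} if it has an ordering $v_1,v_2,\dots$ with $\sum_ic_{\{v_1,\dots,v_{i-1}\}}(v_i)\le s$. Variables $u,v\notin A$ are \emph{twins} in $h_A$ if $h_A^u=h_A^v$. The \emph{classes} of $h_A$ are the equivalence classes of this relation on $V\setminus A$.
\end{definition}

\begin{fact}\label{fact:twins}\leavevmode
\begin{enumerate}
\item[(a)] If $u,v\notin A$ are not twins, then $v\in\Rel(h_A^u)$ or $u\in\Rel(h_A^v)$.
\item[(b)] If $Y_1,\dots,Y_p$ are the classes of $h_A$, then $h_A=\Phi(\bigvee Y_1,\dots,\bigvee Y_p)$ for some function $\Phi$.
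\item[(c)] If $D\subseteq V\setminus A$ contains no entire class, then the classes of $h_{A\cup D}$ are the sets $Y_i\setminus D$.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), if neither relevance holds, then both branches equal $h_A$ with $u=v=1$. For (b), the common branch of a class ignores every variable in that class, and $h_A$ equals it whenever one of those variables is $1$. For (c), the branches at members of $Y_i$ and $Y_j$ are equal exactly when setting the $i$th and the $j$th argument of $\Phi$ to $1$ gives the same function. This criterion is unchanged when the classes are replaced by nonempty subsets.
\end{proof}

\begin{lemma}[Few variables are cheap]\label{lem:cheap}
If $Z\subseteq V\setminus A$ contains at most $b$ variables from each class of $h_A$, then fewer than $2(c+b)$ variables $v\in Z$ have $c_A(v)\le c$.
\end{lemma}

\begin{proof}
Suppose there are $p\ge1$ such variables. Draw an arc from $u$ to $v\ne u$ if $v\in\Rel(h_A^u)$ or if they are twins. By Fact~\ref{fact:twins}(a), every pair carries an arc. Every out-degree is at most $c+b-2$, so $\binom p2\le p(c+b-2)$.
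\end{proof}

\subsection{The random closure}

Let $\tau$ be the least power of two greater than $\sqrt s$. Put
\[b=\lceil s^{1/4}\rceil,\qquad r=\lceil\tau\ln(2n)/b\rceil,\qquad\kappa=2r+1=O(s^{1/4}\log n).\]
The procedure $\textsc{Closure}(h,s)$ draws independent integer thresholds with $\Pr[\theta_v\ge c]=(1-1/\tau)^c$ for $c=0,1,\dots,n$. It starts from $B=\emptyset$. While some $v\notin B$ has $c_B(v)\le\theta_v$, it adds such a $v$ to $B$. It outputs the final set $B$.

\begin{lemma}[Closure lemma]\label{lem:closure}
For every $s$-reachable set $A$, there are classes $Y_1,\dots,Y_j$ of $h_A$, with $j\le\kappa$, such that for every choice of $y_i\in Y_i$,
\[\Pr\Big[A\subseteq B\subseteq A\cup\textstyle\bigcup_i(Y_i\setminus\{y_i\})\Big]\ge2^{-O(\sqrt s)}.\]
\end{lemma}

\begin{proof}
Call a class \emph{big} if it has more than $b$ members. Let $Y_1,\dots,Y_j$ be the big classes whose branch depends on at most $r$ big classes. By Fact~\ref{fact:twins}(a), $\binom j2\le jr$, so $j\le\kappa$. Form $A^+$ by adding to $A$ all but $b$ members of each $Y_i$, with $y_i$ among those left out.

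Let $v_1,v_2,\dots$ be an ordering witnessing that $A$ is $s$-reachable, and let $c_1,c_2,\dots$ be the corresponding costs. Consider two independent events:
\[\text{(i) }\theta_{v_i}\ge c_i\text{ for all }i;\qquad\qquad\text{(ii) }\theta_v<c_{A^+}(v)\text{ for all }v\notin A^+.\]
Under (i), the process cannot stop before $A\subseteq B$, since the first missing $v_i$ would have $c_B(v_i)\le c_i$. Under (ii), it never leaves $A^+$, since $B\subseteq A^+$ implies $c_B(v)\ge c_{A^+}(v)$. So it suffices to bound the probabilities of (i) and (ii).

Since $\tau\ge2$, event (i) has probability at least $(1-1/\tau)^s\ge4^{-\sqrt s}$.

For (ii), first let $v$ lie in a big class other than the $Y_i$. Its branch depends on more than $r$ big classes, and each of these keeps at least $b$ members outside $A^+$. By Fact~\ref{fact:twins}(b), all those members are relevant to $h_{A^+}^v$. So $c_{A^+}(v)\ge rb$, and $v$ violates (ii) with probability at most $e^{-rb/\tau}\le1/(2n)$. With probability at least $1/2$, no such $v$ does.

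The other variables outside $A^+$ include at most $b$ from each class of $h_{A^+}$, by Fact~\ref{fact:twins}(c). Sort them by $c_{A^+}$. Each of the first $4b$ satisfies (ii) with probability at least $1/\tau$, because its cost is at least $1$. For $i>4b$, Lemma~\ref{lem:cheap} shows that the $i$th has cost greater than $i/2-b\ge i/4$. So they all satisfy (ii) with probability at least
\[\tau^{-4b}\prod_{i\ge1}\big(1-e^{-i/(4\tau)}\big)\ \ge\ \tau^{-4b}\exp\Big(4\tau\int_0^\infty\ln(1-e^{-t})\,dt\Big)\ =\ \tau^{-4b}e^{-2\pi^2\tau/3}.\]
This is $2^{-O(\sqrt s)}$.
\end{proof}

The \emph{type} of $A$ is the set of pairs $(\min Y,|Y|)$, where $Y$ ranges over the classes of $h_A$. If $A$ and $A'$ have the same type, then $h_A$ and $h_{A'}$ are equal up to a permutation of the variables. Indeed, the function $\Phi$ in Fact~\ref{fact:twins}(b) is $h$ with everything but the class minima set to $0$, so it is the same for both.

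\begin{lemma}[Few types]\label{lem:types}
The $s$-reachable sets have at most $2^{O(\Gamma(s))}$ types.
\end{lemma}

\begin{proof}
For each type, fix an $s$-reachable set $A$ of that type and apply Lemma~\ref{lem:closure} with $y_i=\min Y_i$. By Fact~\ref{fact:twins}(c), with probability $2^{-O(\sqrt s)}$ the type of $A$ is obtained from that of $B$ by changing at most $\kappa$ sizes. For any fixed $B$, at most $(n^2+1)^\kappa$ types can be obtained in this way. Summing over types shows that there are at most $2^{O(\sqrt s)}(n^2+1)^\kappa$ of them.
\end{proof}

\section{Minimization, hardness distillation, and learning}\label{sec:alg}

\subsection{Decision tree minimization}

So far our paths have set variables to $0$. We first show that this is enough.

Consider a path, that is, a sequence of assignments to distinct variables. Its $i$th \emph{side} is $h$ restricted by the first $i-1$ assignments and the opposite of the $i$th. The path is \emph{heavy} if the values of $\DT$ on its sides sum to at most $s/2$, while $h$ restricted by the whole path has $\DT>s/2$.

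Call $h$ \emph{oriented} if no variable $v$ has $\DT(h|_{v=0})\le s/2<\DT(h|_{v=1})$. Any function becomes oriented once the offending variables are negated.

\begin{lemma}\label{lem:orient}
If $h$ is oriented, then a heavy path sets all its variables to $0$, and these variables form an $s$-reachable set.
\end{lemma}

\begin{proof}
Suppose the $i$th assignment is $v=a$. The function $h|_{v=1-a}$ is computed by following the first $i-1$ steps of the path and attaching optimal trees for the first $i$ sides, restricted by $v=1-a$. So $\DT(h|_{v=1-a})\le s/2$. On the other hand, $h|_{v=a}$ has a restriction with $\DT>s/2$. Hence $a=0$. Reachability follows from $c_A(v)\le\DT(h_A^v)$.
\end{proof}

\begin{lemma}[Minimization]\label{lem:min}
Given a tree $H$ for $h$, a deterministic algorithm $\textsc{Min}(h,s)$ finds an optimal tree for $h$ if $\DT(h)\le s$, and otherwise reports that $\DT(h)>s$. It runs in time $2^{O(\Gamma(s))}\poly(|H|)$.
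\end{lemma}

\begin{proof}
If $s<2$, test whether $h$ is constant. Otherwise call $\textsc{Min}(h,s/2)$, and return its tree if it finds one. If it does not, orient $h$ using at most $2n$ calls with budget $s/2$. The negations are undone in the output.

We build layers of records $(A,\lambda)$, starting with $(\emptyset,0)$ in layer $0$. Each record stores a path that sets $A$ to $0$, together with optimal trees for its sides, of total size $\lambda$. For each record and each $v\notin A$, call $\textsc{Min}$ with budget $s/2$ on $h_A^v$ and on $h_{A\cup\{v\}}$.
\begin{itemize}
\item If both calls return trees, attach them to the stored path below a query to $v$. This gives a \emph{candidate} tree for $h$.
\item If $\lambda+\DT(h_A^v)\le s/2$, propose $(A\cup\{v\},\lambda+\DT(h_A^v))$ for the next layer.
\end{itemize}
Each layer keeps, for each type, one proposal with the least $\lambda$. At the end, return the smallest candidate if it has size at most $s$, and otherwise report that $\DT(h)>s$.

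\emph{Correctness.} Every candidate computes $h$. Suppose $s/2<\DT(h)\le s$, and let $T$ be an optimal tree. Let $\nu$ be its deepest node with more than $s/2$ leaves below it. Subtrees of $T$ are optimal, so the path to $\nu$ is heavy. By Lemma~\ref{lem:orient}, it sets its variables to $0$.

We claim that for the length-$i$ prefix of this path, layer $i$ has a record whose subfunction is the same up to a permutation of the variables, and whose $\lambda$ is no larger. This follows by induction: the permutation carries the next step of the path to a proposal, and keeping another set of the same type preserves the claim. Both children of $\nu$ have at most $s/2$ leaves, so some candidate has size at most $|T|$.

\emph{Runtime.} Every recorded set is $s$-reachable. By Lemma~\ref{lem:types}, there are $2^{O(\Gamma(s))}$ recursive calls. Each has budget $s/2$ and a tree no larger than $H$. Multiplying over the levels of the recursion gives the bound.
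\end{proof}

If $h$ has $s$ or more relevant variables, then $\DT(h)>s$. Otherwise we can fix the irrelevant variables and take $n\le\max\{s,2\}$, so that $\Gamma(s)=O(\sqrt s)$. This proves the bound for minimization stated in the introduction.

\subsection{Hardness distillation for every function}

The twins of $h$ need not be twins of the unknown target. The next lemma lets us make them so without increasing the target's complexity.

\begin{lemma}[Cloning]\label{lem:clone}
Let $g$ be a function and $Y$ a nonempty set of variables. For $y\in Y$, let $g^{[y]}$ be obtained by substituting $\bigvee Y$ for $y$ and $0$ for the other variables of $Y$. Then $\DT(g^{[y]})\le\DT(g)$ for some $y\in Y$.
\end{lemma}

\begin{proof}
Take an optimal tree for $g$. Let $L_0$ count the leaves whose path sets no variable of $Y$ to $1$. Let $L_y$ count those whose path sets $y$, and no other variable of $Y$, to $1$.

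Set $Y\setminus\{y\}$ to $0$ in the tree. Then replace each query to $y$ by a chain of queries to $Y$, with a copy of the $1$-subtree at each node of the chain. The result computes $g^{[y]}$ and has $L_0+|Y|L_y$ leaves. The average of this quantity over $y$ is $L_0+\sum_yL_y\le\DT(g)$.
\end{proof}

\begin{lemma}[Distillation]\label{lem:distill}
Given a tree $H$ for $h$, a randomized algorithm $\textsc{Sample}(h,s)$ outputs a point $x$ in time $2^{O(\Gamma(s))}\poly(|H|)$. For every $f$ with $\DT(f)\le s$ and $\DT(f)<\DT(h)$,
\[\Pr[f(x)\ne h(x)]\ge2^{-O(\Gamma(s))}.\]
\end{lemma}

\begin{proof}
We may assume that $h$ is not constant. If $s<2$, then $f$ is constant. In that case we find two points on which $h$ takes different values and output one at random. For $s\ge2$ we proceed as follows.
\begin{enumerate}
\item With probability $1/2$, return $\textsc{Sample}(h,s/2)$.
\item Otherwise orient $h$ using $\textsc{Min}$; the negations are undone in the output. Choose a uniform variable $v$ and bit $a$. Let $h'=h|_{v=a}$, viewed as a function on $V\setminus\{v\}$.
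\item Let $B=\textsc{Closure}(h',s)$. Choose uniformly a number $j\in\{0,\dots,\kappa\}$, variables $y_1,\dots,y_j$, and integers $m_1,\dots,m_j\in[n]$.
\item Form $C$ by adding to $B$ all twins of each $y_i$ in $h'_B$, other than $y_i$ itself. Pick disjoint sets $D_i\subseteq C$ with $|D_i|=m_i-1$. If the $y_i$ do not lie in distinct classes of $h'_B$, or the $D_i$ do not exist, return any point.
\item For an assignment $x$ to $V\setminus\{v\}$, define $\psi(x)$ by setting $v$ to $a$, setting each $y_i$ to the OR of $x$ over $\{y_i\}\cup D_i$, and setting $C$ to $0$. Other coordinates are copied from $x$. Return $\psi(\textsc{Sample}(h\circ\psi,s/2))$.
\end{enumerate}

\emph{Runtime.} A tree for $h\circ\psi$ of size at most $n^\kappa|H|$ is obtained by replacing queries with chains. Over the whole recursion the trees grow by a factor $2^{O(\Gamma(s))}$, so the time bound follows from Lemma~\ref{lem:min}.

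\emph{Correctness.} We show that with probability $2^{-O(\Gamma(s))}$, the recursive call satisfies the hypotheses of the lemma with budget $s/2$. Its target is $f$ in Step 1 and $f\circ\psi$ in Step 5. A disagreement found by that call gives a disagreement between $f$ and $h$, so multiplying over the levels completes the proof.

If $\DT(f)\le s/2$, Step 1 suffices. Otherwise, negate the same variables in $f$ as in $h$, and let $T$ be an optimal tree for $f$. Call a node \emph{deficient} if the restriction of $h$ to that node has $\DT$ greater than the number of leaves below it. The root is deficient, and every deficient internal node has a deficient child.

Walk down from the root through deficient nodes. Stop at the first node $\nu$ that has a deficient child with at most $s/2$ leaves. Every visited node has more than $s/2$ leaves. Each sibling passed on the way therefore has fewer than $s/2$ leaves, and so is not deficient. It follows that the path to $\nu$ is heavy for $h$. By Lemma~\ref{lem:orient}, it sets an $s$-reachable set $A$ to $0$.

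With probability at least $1/(2n)$, the choice $v=a$ in Step 2 is the edge from $\nu$ to its small deficient child. In that case, writing $f'=f|_{v=a}$, we have
\[\DT(f'_A)\le s/2\qquad\text{and}\qquad\DT(f'_A)<\DT(h'_A).\]
The set $A$ is also $s$-reachable for $h'$. Let $Y_1,\dots,Y_j$ be the classes of $h'_A$ given by Lemma~\ref{lem:closure}. Apply Lemma~\ref{lem:clone} to $f'_A$ with $Y_1,\dots,Y_j$ in turn. This yields variables $y_i\in Y_i$ and a function $g$ with $\DT(g)\le\DT(f'_A)$. The same substitutions leave $h'_A$ unchanged, by Fact~\ref{fact:twins}(b).

With probability $2^{-O(\sqrt s)}n^{-O(\kappa)}$, the event of Lemma~\ref{lem:closure} holds for these $y_i$, and Step 3 chooses this $j$, these $y_i$, and $m_i=|Y_i|$. Fact~\ref{fact:twins}(c) then gives $C=A\cup\bigcup_i(Y_i\setminus\{y_i\})$, so the sets $D_i$ exist. Up to a permutation of the variables, $f\circ\psi$ equals $g$ and $h\circ\psi$ equals $h'_A$. Hence $\DT(f\circ\psi)\le s/2$ and $\DT(f\circ\psi)<\DT(h\circ\psi)$, as required.
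\end{proof}

\subsection{Learning consequence: Proof of Theorem~\ref{thm:upper}}

The last ingredient is Simon's equivalence-query algorithm for trees of small rank~\cite{Sim95}. We include a proof of the form we need.

\begin{lemma}\label{lem:online}
There is a deterministic algorithm that maintains a tree of size at most $(n+1)^{\log s}$ and updates it in time $n^{O(1+\log s)}$ on each counterexample. If all counterexamples are labelled by one tree of size at most $s$, there are at most $M(s)=n^{O(1+\log s)}$ of them.
\end{lemma}

\begin{proof}
For $s<2$, predict the last label seen, so that $M(s)=1$. Let $s\ge2$. Walk down the target tree, splitting off the smaller subtree at each node, until both subtrees have at most $s/2$ leaves. This writes the target as a list $(\ell_1,T_1),\dots,(\ell_p,T_p)$ with $p\le n+1$, distinct literals $\ell_i$, and $|T_i|\le s/2$. Every input satisfies some $\ell_i$, and the first such $i$ determines which $T_i$ labels it. For a single leaf, use any two complementary literals.

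For each literal, keep a \emph{level}, initially $1$, and a copy of the algorithm for $s/2$. The hypothesis scans the literals in order of level and predicts with the copy of the first satisfied one. As a tree, it consists of a path and at most $n+1$ subtrees. Each counterexample is passed to the copy that made the prediction. When a copy has received more than $M(s/2)$ counterexamples, it is restarted and its level is raised by one.

By induction on $i$, the level of $\ell_i$ never exceeds $i$. Indeed, while it is at level $i$, the literals $\ell_1,\dots,\ell_{i-1}$ precede it, so everything it receives is labelled by $T_i$. Consequently no literal above level $n+1$ ever makes a prediction. We may therefore take $M(s)=2n(n+1)(M(s/2)+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Draw a sample $S$ of $O((s\log n)/\eps)$ examples. There are $n^{O(s)}$ trees of size at most $s$. So with probability at least $9/10$, every such tree that is consistent with $S$ has error at most $\eps$. It remains to find one.

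\emph{Discarding variables.} We follow~\cite{BHL95}. Start with $V=\emptyset$, and let $x^V$ be $x$ with all coordinates outside $V$ set to $0$. While some $x\in S$ has $f(x)\ne f(x^V)$, move from $x^V$ to $x$ one bit at a time. This finds a new relevant variable, which we add to $V$. The process ends with $|V|<s$. The function $x\mapsto f(x^V)$ agrees with $f$ on $S$ and has a tree of size at most $s$, so we use it as the target from now on. If $V$ is empty, we output a leaf. Otherwise we apply the preceding lemmas with $n=s$, so that $\Gamma(s)=O(\sqrt s)$.

\emph{Main loop.} Run the algorithm of Lemma~\ref{lem:online}, and treat its current hypothesis $h$ as follows.
\begin{enumerate}
\item If $h$ errs on a point of $S$, use that point as a counterexample.
\item Otherwise run $\textsc{Min}(h,s)$. If it returns a tree, output that tree.
\item Otherwise $\DT(h)>s\ge\DT(f)$. Query $f$ on independent outputs of $\textsc{Sample}(h,s)$ until a counterexample appears.
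\end{enumerate}
The output has size at most $s$ and is consistent with $S$. There are $s^{O(\log s)}$ rounds, and each hypothesis has size $s^{O(\log s)}$. By Lemmas~\ref{lem:min} and~\ref{lem:distill}, each round takes expected time $2^{O(\sqrt s)}\poly(n,1/\eps)$. Stopping after ten times the bound on the total expected time leaves a success probability of at least $4/5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
At most $2^n|S|$ subcubes contain a point of the sample $S$. Dynamic programming over these subcubes finds the smallest consistent tree in time $2^n\poly(n,|S|)$. Together with Theorem~\ref{thm:upper}, this gives the upper bound. For the lower bounds, a learner with either stated running time would take time $2^{O(n^{1-\eta})}$ when $s\le n^2$. By Theorem~\ref{thm:lower}, this contradicts Hypothesis H.
\end{proof}

\end{document}
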